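\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\sm}{\smallsetminus}

\title{Embedding quasi-arithmetic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite-volume hyperbolic $n$-manifold is a totally geodesic hypersurface of a finite-volume hyperbolic $(n+1)$-manifold whenever its fundamental group is virtually compact special and consists of $k$-points of an admissible orthogonal group. No integrality is assumed and no finite cover is taken. The same holds for rational glueings of pieces of this kind. This extends the embedding theorem of Kolpakov, Riolo and Slavich to manifolds that have no decomposition into arithmetic pieces. The main step is to enlarge a geometrically finite group of $k$-points to a lattice.
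\end{abstract}

\maketitle

\section{Introduction}

A complete hyperbolic $n$-manifold of finite volume is said to \emph{embed geodesically} when it is isometric to an embedded totally geodesic hypersurface of a complete hyperbolic $(n+1)$-manifold of finite volume.

Fix a totally real number field $k\subset\mathbb R$. A quadratic form $f$ over $k$ is \emph{admissible} if it has signature $(n,1)$ and its other Galois conjugates are positive definite. We write $\Or^+(f,k)$ for the group of $k$-points of $\Or(f)$ that preserve the sheet $\HH^n$ of the hyperboloid. Kolpakov, Reid and Slavich \cite{KReS} proved that $\HH^n/\Gamma$ embeds geodesically if $\Gamma<\Or^+(f,k)$ is arithmetic; an equivariant version is in \cite{Ch}. Kolpakov, Riolo and Slavich \cite{KRiS} extended this to manifolds glued from pieces of such arithmetic manifolds, in the manner of \cite{GPS,A1,BT}.

These results begin with an arithmetic lattice in dimension $n+1$ that contains the fundamental group of a piece, so they need this group to be integral. A general lattice in $\Or^+(f,k)$ is only \emph{quasi-arithmetic} in the sense of Vinberg \cite{V}, and its elements may have unbounded denominators. In this paper we remove the integrality assumption.

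A \emph{quasi-arithmetic piece} is a finite-volume hyperbolic $n$-manifold $P=\tilde P/A$ with totally geodesic, possibly empty, boundary, where $A<\Or^+(f,k)$ for an admissible form $f$, and $\tilde P\subset\HH^n$ is a convex region bounded by disjoint hyperplanes defined over $k$. An isometry between boundary components of such pieces is \emph{rational} if it lifts to a $k$-linear isometry between the quadratic spaces that define the two hyperplanes. A group is \emph{virtually compact special} if a finite-index subgroup is the fundamental group of a compact special cube complex \cite{HW1}.

Let $n\geq2$, and let $P_1,\dots,P_s$ be quasi-arithmetic pieces with forms $f_1,\dots,f_s$ over $k$. Let $M$ be a complete hyperbolic manifold obtained by pairing their boundary components through rational isometries. We allow $M=P_1$.

\begin{thm}\label{thm:main}
Suppose that each $\pi_1(P_j)$ is virtually compact special, or lies in an arithmetic subgroup of $\Or^+(f_j,k)$. Then $M$ embeds geodesically, as a two-sided hypersurface of a manifold $X$. If $M$ is orientable, one can take $X$ orientable. If $M=P_1$, one can take $\pi_1(X)<\Or^+(f_1\oplus\langle1\rangle,k)$.
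\end{thm}

The case where all the pieces are arithmetic is \cite[Theorem 1.1]{KRiS}. Rationality of the glueing maps is not mentioned in that statement, but its proof uses it, and for $n=2$ it cannot be omitted (Remark \ref{rem:rational}). The extension is strict: for every $n\geq3$, Theorem \ref{thm:main} applies to closed manifolds that admit no decomposition into arithmetic pieces (Proposition \ref{prop:new}).

Virtual compact specialness is automatic for surfaces, for $3$-manifolds \cite{A2,W}, and for cocompact reflection groups \cite{HW2}. This gives, in particular, a complete criterion in dimension three.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item A finite-volume hyperbolic $3$-manifold is a two-sided totally geodesic hypersurface of a quasi-arithmetic $4$-manifold if and only if its fundamental group is conjugate into $\Or^+(f,k)$ for some $k$ and some admissible $f$.
\item Every orientable cusped hyperbolic $3$-manifold with imaginary quadratic trace field embeds geodesically.
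\item Every closed manifold that covers a quasi-arithmetic reflection orbifold embeds geodesically.
\end{enumerate}
\end{cor}

Theorem \ref{thm:main} is derived from a result on groups of infinite covolume, which need not preserve any hyperplane.

\begin{thm}\label{thm:lattice}
Let $g$ be an admissible form over $k$ of signature $(d,1)$, with $d\geq2$. Let $\Gamma<\Or^+(g,k)$ be torsion-free, geometrically finite and virtually compact special, and suppose that each of its parabolic elements has a unipotent power. Then $\Gamma$ is contained in a torsion-free lattice $L<\Or^+(g,k)$. Moreover, $L$ can be chosen so that the convex core of $\HH^d/\Gamma$ embeds in $\HH^d/L$.
\end{thm}

The condition on parabolic elements is necessary by Bieberbach's theorem. If $k\neq\QQ$ it is vacuous, and $L$ is cocompact. Theorem \ref{thm:lattice} may be compared with the theorem of Brooks \cite{Br}, by which a convex cocompact group of isometries of $\HH^3$ lies in a cocompact lattice after an arbitrarily small deformation. Here the dimension is arbitrary and the group is not deformed.

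\subsection*{On the proof}

A virtually compact special group is built from elementary groups by amalgams, HNN extensions and finite extensions \cite{W,E}. We prove Theorem \ref{thm:lattice} by induction along this hierarchy.

Suppose that $\Gamma=A*_CB$, and that $A$ and $B$ lie in lattices $L_A$ and $L_B$. We look for a closed hypersurface which embeds in finite covers of both $\HH^d/L_A$ and $\HH^d/L_B$. We then cut the two covers along it and glue them back crosswise. Unlike in \cite{GPS,A1,KRiS}, this hypersurface is in general far from totally geodesic, and $L_A$ and $L_B$ need not be commensurable. What makes the construction possible is a stronger inductive statement: the lattice can be made to contain, virtually, the arithmetic stabilisers of any finite set of sufficiently small $k$-hyperplanes. Then $L_A\cap L_B$ contains enough hyperplane groups to produce the hypersurface.

Finite extensions need a different cut-and-paste argument. It is this step that lets us embed $M$ itself rather than a finite cover.

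As in \cite{KReS,KRiS}, immersions are turned into embeddings by subgroup separability. For the lattices that we construct along the way, separability comes from Wise's hierarchy theorem.

\subsection*{Structure of the paper}

Section \ref{sec:prelim} collects facts on geometrically finite groups, hierarchies and separability. Section \ref{sec:complete} carries out the induction, which is Proposition \ref{prop:main}. The results above are deduced in Section \ref{sec:proofs}. Section \ref{sec:rmk} gives the new examples and comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

We fix an admissible form $g$ of signature $(d,1)$, and write $\HH=\HH^d$, $\Hb=\HH\cup\partial\HH$ and $G=\Or^+(g,k)$. The group $G$ is dense in $\mathrm{Isom}(\HH)$ and commensurates its subgroup $G_0$ of integral points. A \emph{$G$-manifold} is a manifold with charts in $\HH$ and transition maps in $G$. The \emph{holonomy} of a connected subset of a hyperbolic manifold is the image of its fundamental group in $\mathrm{Isom}(\HH)$.

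\subsection{Rational hyperplanes}

A hyperplane, or a half-space bounded by it, is \emph{rational} if it is defined over $k$. Half-spaces are taken closed in $\Hb$. Rational hyperplanes are dense among all hyperplanes, and for $d\geq3$ each of them has finite covolume under its stabiliser in $G_0$. We say that a rational hyperplane $T$ is \emph{arithmetic in} a discrete group $J<G$ if $\Stab_J(T)$ is commensurable with $\Stab_{G_0}(T)$. For $d\geq3$, the $J$-orbit of $T$ is then locally finite.

A \emph{translation at} $p\in\partial\HH$ is a unipotent isometry fixing $p$. If $G$ contains a non-trivial one, then $k=\QQ$, and the translations at $p$ that lie in $G$ form a $\QQ$-structure on the group $\mathbb R^{d-1}$ of all translations at $p$.

\subsection{Geometrically finite groups}

For a discrete torsion-free group $\Gamma$ with limit set $\Lambda_\Gamma$, put
$$\Omega_\Gamma=\partial\HH\sm\Lambda_\Gamma,\qquad \cD_\Gamma=\HH\cup\Omega_\Gamma,\qquad \Mb_\Gamma=\cD_\Gamma/\Gamma.$$
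Place a parabolic point $p$ at infinity in the upper half-space model. Its stabiliser $\Gamma_p$ acts cocompactly on an affine subspace $\mathbb E_p\subset\mathbb R^{d-1}$. A \emph{standard cusp} is the quotient by $\Gamma_p$ of the set of points of $\Hb\sm\{p\}$ at Euclidean distance at least $t$ from $\mathbb E_p$, for some $t>0$. The group $\Gamma$ is \emph{geometrically finite} if $\Mb_\Gamma$ is the union of a compact set and finitely many standard cusps \cite{Bow}.

\emph{From now on, geometrically finite groups are torsion-free, and each of their parabolic elements has a unipotent power.} We call such a group \emph{tight} if all its cusps have rank $d-1$. In that case $\partial\Mb_\Gamma$ is compact. Torsion-free lattices and convex cocompact groups are tight.

A geometrically finite group is hyperbolic relative to its cusp groups. We use the following facts.

\begin{enumerate}
\item[(F1)] If $A$ and $R$ are geometrically finite subgroups of a discrete group, so is $A\cap R$. If both are tight, then $A\cap R$ is tight and $\Lambda_{A\cap R}=\Lambda_A\cap\Lambda_R$ \cite{SS}.
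\item[(F2)] A subgroup of a geometrically finite group is geometrically finite if and only if it is relatively quasiconvex. This holds for undistorted subgroups \cite{Hr}.
\item[(F3)] Let a geometrically finite group act cocompactly on a tree, with geometrically finite edge stabilisers, so that each parabolic subgroup fixes a vertex. Then the vertex stabilisers are geometrically finite \cite[Proposition 3.4]{GL}.
\item[(F4)] Let a geometrically finite group $\Gamma$ preserve a locally finite family of hyperplanes. Then the stabiliser of each hyperplane, and of each \emph{chamber} (complementary component), is geometrically finite.
\end{enumerate}

To see (F4), let $q$ be the hyperplane or chamber and let $x\in q$. Geodesics between points of $\Stab_\Gamma(q)x$ lie in $q$ and in the convex hull of $\Gamma x$. The group $\Gamma$ is cocompact on the part of this hull outside the cusps. By local finiteness, $\Stab_\Gamma(q)$ is cocompact on the intersection of that part with $\bar q$. This is relative quasiconvexity.

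\subsection{Surgery}

We need a form of the Klein--Maskit combination theorem that keeps track of the quotient manifold.

\begin{lemma}\label{lem:recognise}
Let $W$ be a connected manifold with boundary, locally modelled on $\Hb$, which is the union of a compact set and finitely many standard cusps. Then $W=\Mb_\Gamma$ for a geometrically finite group $\Gamma$.
\end{lemma}

\begin{proof}
A Cauchy sequence in the interior can neither leave through a cusp nor approach the boundary. So the interior is complete, and equals some $\HH/\Gamma$. The developing map is a local homeomorphism which is injective on the interior, hence injective. Its image is an open set on which $\Gamma$ acts properly, so it lies in $\cD_\Gamma$. Thus $W$ is open in $\Mb_\Gamma$. It is also closed, being a union of a compact set and finitely many cusps.
\end{proof}

Let $I<A$ be geometrically finite, and let $K\subset\cD_I$ be closed and $I$-invariant. We say that $K/I$ \emph{embeds in} $\Mb_A$ if $K\subset\cD_A$ and the natural map $K/I\to\Mb_A$ is injective and proper. Properness is automatic when $I$ is tight.

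\begin{lemma}\label{lem:surgery}
Let $A$, $R$ and $I<A\cap R$ be geometrically finite. Suppose that a compact hypersurface divides $\Mb_I$ into two non-empty closed regions $V/I$ and $V'/I$, which embed in $\Mb_A$ and $\Mb_R$ respectively. Then $D=\langle A,R\rangle$ is geometrically finite and $D\cong A*_IR$. The manifold $\Mb_D$ is obtained by removing the interiors of the two regions from $\Mb_A$ and $\Mb_R$ and identifying their frontiers.
\end{lemma}

In particular, each parabolic subgroup of $D$ is conjugate into $A$ or $R$, and $D$ is tight if $A$ and $R$ are.

\begin{proof}
Let $W$ be the glued manifold. Assemble copies of $\cD_A\sm A\mathring V$ and $\cD_R\sm R\mathring V'$ along the Bass--Serre tree of $A*_IR$. We get a regular cover $\hat W\to W$ with group $A*_IR$, and an equivariant developing map $\hat W\to\Hb$. By Lemma \ref{lem:recognise}, the interior of each component of $\hat W$ is mapped bijectively onto $\HH$.

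We have $aV\cap V=\emptyset$ for $a\in A\sm I$, and $rV'\cap V'=\emptyset$ for $r\in R\sm I$. By induction on the distance in the tree, the pieces on the $A$-side of the base edge develop into $V'$, those on the $R$-side develop into $V$, and only the two pieces adjacent to that edge reach $V\cap V'$. So a point of $V\cap V'\cap\HH$ has a single preimage. Hence $\hat W$ is connected, and all the assertions follow.
\end{proof}

\subsection{Hierarchies}

A \emph{splitting} of a geometrically finite group is an action on a tree as in (F3), without inversions.

\begin{defn}
A geometrically finite group has a \emph{hierarchy} of length $0$ if it is trivial or parabolic. It has a hierarchy of length at most $\ell$ if either
\begin{enumerate}
\item a normal subgroup of finite index has a hierarchy of length less than $\ell$, or
\item it has a splitting whose vertex stabilisers have hierarchies of length less than $\ell$.
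\end{enumerate}
A group with a hierarchy is \emph{hierarchical}. A hierarchy is \emph{tight} if all the groups that occur in it, edge groups included, are tight.
\end{defn}

Geometrically finite subgroups of hierarchical groups are hierarchical: restrict each splitting to a minimal invariant subtree and use (F1).

Wise's theorem \cite[Theorem 13.3]{W} says that a word-hyperbolic group is virtually compact special if and only if it can be built from the trivial group by finite extensions, and by amalgams and HNN extensions over quasiconvex subgroups. Einstein \cite[Theorem 1]{E} proved that a relatively hyperbolic, virtually compact special group has a finite-index subgroup which can be split repeatedly over undistorted subgroups, with all parabolic subgroups elliptic, until only groups isomorphic to peripheral subgroups remain. In our setting these terminal groups are trivial, parabolic or infinite cyclic, and an infinite cyclic loxodromic group splits over the trivial group. With (F2) and (F3), this gives:

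\begin{thm}\label{thm:einstein}
A geometrically finite, virtually compact special group is hierarchical.
\end{thm}

The lattices that we construct will be hierarchical for the following reason.

\begin{lemma}\label{lem:criterion}
Let $Y$ be a compact two-sided hypersurface in a finite-volume hyperbolic manifold $X$. Suppose that each component of $Y$ has geometrically finite holonomy, and that the holonomy of each component of $X\sm Y$ lies in a hierarchical group. Then $\pi_1(X)$ is hierarchical.
\end{lemma}

\begin{proof}
Consider the tree dual to the preimage of $Y$ in $\HH$. Every cusp group fixes a vertex, because $Y$ is compact. The vertex stabilisers are geometrically finite by (F3), hence hierarchical.
\end{proof}

Next we raise the rank of the cusps, as is done in \cite{MMP}. Let $H$ be geometrically finite. Choose, $H$-equivariantly, a lattice $\Theta_p\cong\mathbb Z^{d-1}$ of translations at each parabolic point $p$ of $H$, in such a way that $H_p\Theta_p$ is discrete. Let $H^{(m)}$ be the group generated by $H$ and all the groups $\Theta_p^m$ of $m$-th powers.

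\begin{lemma}\label{lem:tighten}
Fix a compact set $K\subset\Mb_H$. For all sufficiently divisible $m$:
\begin{enumerate}
\item $H^{(m)}$ is tight, and is the amalgam of $H$ with the groups $H_p\Theta_p^m$ over $H_p$, one for each cusp of $H$;
\item the union of $K$ and the convex core of $H$ embeds in $\Mb_{H^{(m)}}$;
\item if $H$ is hierarchical, then $H^{(m)}$ has a tight hierarchy.
\end{enumerate}
\end{lemma}

\begin{proof}
By Maschke's theorem, the span of the translations of $H_p$ has an $H_p$-invariant complement in $\Theta_p\otimes\QQ$. Let $\Xi$ be the projection of $\Theta_p$ to this complement. For $m$ sufficiently divisible, $H_p\Theta_p^m=\Xi^m\rtimes H_p$. This group is torsion-free, and its elements outside $H_p$ move $\mathbb E_p$ by a distance that tends to infinity with $m$.

Take $t$ so large that the standard cusps of $\Mb_H$ are disjoint and miss $K$, and that the convex hull of $\Lambda_H$ lies in the vertical cylinder over the $t$-neighbourhood of $\mathbb E_p$. For $m$ large, this cylinder modulo $H_p$ embeds in $\Mb_{H_p\Theta_p^m}$. Apply Lemma \ref{lem:surgery} once for each cusp, with $I=H_p$ and with the standard cusp as $V/I$. This proves (1) and (2).

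We prove (3) by induction on the length, giving each subgroup the lattices $\Theta_p$ at its own parabolic points. Length $0$ is clear. If $H'$ is normal of finite index in $H$, then so is $H'^{(m)}$ in $H^{(m)}$.

Suppose that $H$ splits with tree $\cT$. In the graph of groups, replace each vertex or edge group $H_x$ by $H_x^{(m)}$, and call $\hat H$ the new fundamental group. There is a natural map $\hat H\to H^{(m)}$. Given $p$, let $v$ be a vertex fixed by $H_p$. The vertices and edges whose stabilisers have $p$ as a parabolic point form the union of the fixed sets of the non-trivial elements of $H_p$, which is a subtree containing $v$. Hence all the copies of $\Theta_p^m$ are identified in $\hat H$ with the one in $H_v^{(m)}$. By (1), the inclusions of $H$ and of $H_p\Theta_p^m<H_v^{(m)}$ define a map $H^{(m)}\to\hat H$, which is inverse to the previous one. So $H^{(m)}$ splits with tight edge groups $H_e^{(m)}$ and vertex groups $H_v^{(m)}$, and its cusp groups fix vertices.
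\end{proof}

\subsection{Separability}

A subset of a group is \emph{separable} if it is closed in the profinite topology. A geometrically finite group is \emph{GFERF} if all its geometrically finite subgroups are separable. This property passes to geometrically finite subgroups and to finite extensions. Torsion-free arithmetic subgroups of $G$ are GFERF \cite{BHW}, and so are Fuchsian groups \cite{Sc}.

The next proof follows the Dehn filling method of \cite{AGM,MMP,E}.

\begin{lemma}\label{lem:gferf}
Hierarchical lattices are GFERF.
\end{lemma}

\begin{proof}
A \emph{filling} of a tight group $\Gamma$ is its quotient by the subgroup generated by an equivariant family of finite-index subgroups $N_p\lhd\Gamma_p$. A statement holds for \emph{deep} fillings if it holds whenever the $N_p$ lie in certain fixed finite-index subgroups. Deep fillings are word-hyperbolic \cite{GM,O}. Given a tight subgroup $H$ and $\gamma\in\Gamma\sm H$, the image of $H$ in a deep filling is quasiconvex, is isomorphic to the induced filling of $H$, and does not contain the image of $\gamma$ \cite[Propositions 4.3--4.5]{AGM}.

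We claim that deep fillings of a group with a tight hierarchy are virtually compact special. In length $0$ they are finite. If $\Gamma'\lhd\Gamma$ has finite index, a deep filling of $\Gamma$ contains a deep filling of $\Gamma'$ with finite index. If $\Gamma$ splits with tree $\cT$, the kernel $N$ of a filling is generated by elliptic elements, so $\cT/N$ is a tree. For a deep filling, $\Gamma/N$ acts on it with quasiconvex edge stabilisers, and with vertex stabilisers that are deep fillings of those of $\Gamma$. The claim follows by induction and Wise's theorem.

Now let $L$ be a hierarchical lattice, and take for $\Theta_p$ the translation subgroup of $L_p$. Then $L=L^{(m)}$ has a tight hierarchy. Let $H<L$ be geometrically finite and $\gamma\in L\sm H$. Apply Lemma \ref{lem:tighten}(2) to the image of a pair $\{x,\gamma x\}$: for some $m$, the tight group $H^{(m)}<L$ does not contain $\gamma$. Pass to a deep filling, and use that quasiconvex subgroups of virtually compact special hyperbolic groups are separable \cite{HW1}.
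\end{proof}

The following is a special case of a theorem of Minasyan and Mineh \cite[Theorem 1.8]{MM}.

\begin{thm}\label{thm:products}
In a GFERF geometrically finite group, every product $H_1\cdots H_r$ of geometrically finite subgroups is separable.
\end{thm}

We draw two consequences. Let $A$ be tight. A pair $(Z,H)$ with $H<A$ is \emph{tame} in either of these cases:
\begin{enumerate}
\item[(a)] $H$ is tight, and $Z$ is a closed $H$-invariant subset of $\cD_H$ contained in $\cD_A$;
\item[(b)] $Z$ is a hyperplane with locally finite $A$-orbit, and $H$ has finite index in $\Stab_A(Z)$.
\end{enumerate}

\begin{lemma}\label{lem:avoid}
Let $A$ be tight and GFERF, let $C<A$ be geometrically finite, and let $(Z_1,H_1)$ and $(Z_2,H_2)$ be tame. There is a finite-index subgroup $A'<A$ containing $C$ such that every $a\in A'$ with $aZ_1\cap Z_2\neq\emptyset$ has the form $h_2ch_1$, where $h_i\in H_i$, $c\in C$ and $cZ_1\cap Z_2\neq\emptyset$.
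\end{lemma}

In particular, if $(Z,C)$ is of type (a), then $Z/C$ embeds in some $\Mb_{A'}$. This is Scott's criterion \cite{Sc}.

\begin{proof}
Choose an invariant family of small disjoint horoballs at the parabolic points of $A$. We may assume that a translate of a set of type (b) meets a horoball only if it passes through its centre. We may also assume that a set $Z_i$ of type (a) meets only horoballs centred at parabolic points of $H_i$. For the next paragraph, enlarge such a set by adding those horoballs.

The translates of $Z_i$, indexed by $A/H_i$, are locally finite in $\cD_A$. In case (a) this holds because $Z_i/H_i$ is compact outside the cusps, and the cusp groups of $H_i$ have finite index in those of $A$. In case (b), translates accumulating at a point of $\Omega_A$ would shrink to that point. This is impossible if $\partial Z_i$ meets $\Lambda_A$, and it contradicts proper discontinuity otherwise. Moreover, two translates that meet do so outside the open horoballs, where $A$ acts cocompactly. Therefore $\{a: aZ_1\cap Z_2\neq\emptyset\}$ is a finite union of double cosets $H_2aH_1$.

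If one of them misses $C$, then $1\notin CH_2aH_1$. By Theorem \ref{thm:products}, some finite-index normal subgroup $N$ misses all these products. Put $A'=CN$.
\end{proof}

The second consequence is a version of the Wilson--Zalesskii property; compare \cite{Mi}.

\begin{lemma}\label{lem:cosets}
Let $X_1,\dots,X_r$ be right cosets of geometrically finite subgroups of a GFERF group $D$. If $\bigcap X_i=\emptyset$, then $\bigcap NX_i=\emptyset$ for some finite-index subgroup $N\lhd D$.
\end{lemma}

\begin{proof}
Bars denote closures in the profinite completion. Let $H,K$ be geometrically finite, let $x\in\bar H\cap\bar K$, and let $N\lhd D$ have finite index. Write $x\in h\,\overline{H\cap N}$ with $h\in H$. Then $h\in D\cap\bar K\,\overline{H\cap N}=K(H\cap N)$, so $x\in(H\cap K)\bar N$. Thus $\bar H\cap\bar K=\overline{H\cap K}$.

Next, if $\bar Ha$ meets $\bar Kb$, then $ba^{-1}\in D\cap\bar K\bar H=KH$, so $Ha$ meets $Kb$. Hence $\overline{Ha}\cap\overline{Kb}=\overline{Ha\cap Kb}$ in all cases. By (F1) and induction, $\bigcap\bar X_i=\emptyset$, and we conclude by compactness.
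\end{proof}

\section{Completing relative to hyperplanes}\label{sec:complete}

Throughout this section $d\geq3$.

\begin{defn}
A tight group $\Gamma<G$ is \emph{completable} if there is a family $\mathscr U$ of open subsets of $\Hb$, covering $\Omega_\Gamma$, with the following property. Call a rational half-space \emph{small} if it lies in a member of $\mathscr U$. Then, for any finite set of small half-spaces, there is a hierarchical lattice $L$ with $\Gamma<L<G$ in which all their bounding hyperplanes are arithmetic.
\end{defn}

The family $\mathscr U$ can be refined at will, and it can be taken $\Gamma$-invariant.

\begin{prop}\label{prop:main}
Every subgroup of $G$ with a tight hierarchy is completable.
\end{prop}

The proof occupies Sections \ref{sec:outline}--\ref{sec:finite}. It relies on two technical lemmas, which are proved in Sections \ref{sec:join} and \ref{sec:wall}.

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:outline}

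A tight subgroup of a torsion-free finite-index subgroup of $G_0$ is completable, because the latter is hierarchical (Lemma \ref{lem:arithmetic} below) and every rational hyperplane is arithmetic in it. A trivial or tight parabolic subgroup of $G$ has a normal subgroup of finite index of this kind. So the proposition follows by induction from the next two statements.

\begin{prop}\label{prop:split}
Let $\Gamma<G$ be tight. If $\Gamma$ has a splitting with tight edge stabilisers and completable vertex stabilisers, then $\Gamma$ is completable.
\end{prop}

\begin{prop}\label{prop:finite}
Let $\Gamma<G$ be tight. If a normal subgroup $\Gamma'$ of finite index is completable, then so is $\Gamma$.
\end{prop}

The two technical lemmas share the following data:
\begin{itemize}
\item a group $J<G$, containing with finite index an intersection $J_0$ of finitely many torsion-free GFERF lattices of $G$;
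\item a tight subgroup $C<J$;
\item rational half-spaces $B_1,\dots,B_m\subset\cD_C$, each disjoint from its non-trivial $C$-translates, whose bounding hyperplanes $T_1,\dots,T_m$ are arithmetic in $J$.
\end{itemize}
The group $J$ need not be finitely generated, but its geometrically finite subgroups are GFERF.

\begin{lemma}\label{lem:join}
Let $K\subset\cD_C$ be closed, $C$-invariant and disjoint from the spheres $\partial T_i$. There is a tight group $D$, with $C<D<J$, such that every $T_i$ is arithmetic in $D$ and $K/C$ embeds in $\Mb_D$.
\end{lemma}

For the second lemma, let $\tilde\Sigma\subset\cD_C$ be a connected, properly embedded hypersurface on which $C$ acts cocompactly and preserving the sides. Let $\cS=\tilde\Sigma\times(-1,1)$ be the interior of an invariant closed product neighbourhood, and let $K^+$ and $K^-$ be the two components of $\cD_C\sm\cS$.

\begin{lemma}\label{lem:wall}
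Suppose that the $B_i$ lie in $\cS$, and that the interiors of their $C$-translates cover $\tilde\Sigma\cap\partial\HH$. Then there are a tight group $E$, with $C<E<J$, and a connected $E$-invariant hypersurface $\tilde Y\subset\HH$, such that:
\begin{enumerate}
\item $(K^+\cup K^-)/C$ embeds in $\Mb_E$;
\item $\tilde Y/E$ is a closed two-sided hypersurface of $\HH/E$;
\item $\tilde Y$ is disjoint from $K^+$ and $K^-$, and separates them in $\HH$.
\end{enumerate}
\end{lemma}

We call $\tilde Y$ a \emph{wall}. The conclusions persist if $E$ is replaced by a finite-index subgroup containing $C$. Here is a first application.

\begin{lemma}\label{lem:arithmetic}
Every torsion-free arithmetic lattice $L<G$ is hierarchical.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wall} with $J=L$ and $C=1$, any two disjoint half-spaces are separated by a wall. Some compact subset of $\HH$ meets a translate of the axis of every loxodromic element of $L$, and the geodesics meeting it form a compact set. So there are finitely many walls such that each of these geodesics has neighbourhoods of its two endpoints separated by one of them.

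By Lemma \ref{lem:avoid}, the quotient of each of these walls embeds two-sidedly in a finite cover of $\HH/L$. Let $L'\lhd L$ define a common regular finite cover. The $L$-translates of the walls fall into finitely many $L'$-orbits. Each orbit consists of disjoint walls, and its dual tree is a splitting of $L'$. Every loxodromic element of $L'$ has its fixed points separated by one of these walls, so it fixes no vertex of the corresponding tree. Splitting along the trees one after the other, we therefore end with trivial or parabolic groups.
\end{proof}

\subsection{Splittings: proof of Proposition \ref{prop:split}}\label{sec:split}

Let $\cT$ be the tree. All choices below are made $\Gamma$-equivariantly.

\smallskip
\emph{Step 1: a hypersurface dual to the splitting.} Choose an equivariant map $\cD_\Gamma\to\cT$ which sends a horoball at each parabolic point to a vertex, and is transverse to the midpoints of the edges. The preimage of the midpoints is a cocompact hypersurface, and its dual tree $\cT'$ maps to $\cT$.

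We simplify it by Stallings folds. Suppose that two adjacent edges of $\cT'$ have the same image. Join the corresponding components by an arc in the region between them, embedded in $\HH/\Gamma$, and add tubes along its translates. Since $d\geq3$, no region or component gets disconnected. So the new dual tree is a quotient of $\cT'$ in which the two edges are identified, and it still maps to $\cT$.

Any two edges with the same image are joined by a path that is folded somewhere, so they become identified after finitely many such moves. There are finitely many orbits of edges, and the edge stabilisers of $\cT$ are finitely generated. Hence finitely many moves make $\cT'\to\cT$ injective. We replace $\cT$ by the image.

Now each edge $e$ corresponds to a connected hypersurface $\tilde\Sigma_e$, on which $\Gamma_e$ acts cocompactly. Take disjoint product neighbourhoods $\tilde\Sigma_e\times[-2,2]$, and put $\cS_e=\tilde\Sigma_e\times(-1,1)$. Each vertex $v$ corresponds to a component $\cP_v$ of $\cD_\Gamma\sm\bigcup\cS_e$. If $e$ has endpoints $u$ and $v$, then $\cD_{\Gamma_e}\sm\cS_e$ has two components $K_{e,u}\supset\cP_u$ and $K_{e,v}\supset\cP_v$. Put $K_e=K_{e,u}\cup K_{e,v}$.

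\smallskip
\emph{Step 2: the vertex lattices.} Cover $\Omega_\Gamma$ by open subsets of $\cD_\Gamma$, each disjoint from its non-trivial translates and of one of two kinds. A set of the first kind lies in some $\cP_v$, and in a member of the family that witnesses the completability of $\Gamma_v$. A set of the second kind lies in some $\tilde\Sigma_e\times(-2,2)$, and in a member of the family of each endpoint of $e$. We show that this cover works for $\Gamma$.

Take finitely many small half-spaces. Add finitely many more, contained in the sets $\cS_e$, so that the interiors of their translates cover every $\tilde\Sigma_e\cap\partial\HH$. Let $\mathscr B$ be the union of the $\Gamma$-orbits of all these half-spaces. Assign each $B\in\mathscr B$ to a vertex or to an edge, according to the kind of an open set containing it.

For each vertex $v$, choose a hierarchical lattice $L_v$, with $\Gamma_v<L_v<G$, in which the hyperplanes assigned to $v$ or to an edge at $v$ are arithmetic. This is possible since they form finitely many $\Gamma_v$-orbits. Each $L_v$ is GFERF by Lemma \ref{lem:gferf}. Let $R_B$ be the stabiliser of $B$ in $L_v$ if $B$ is assigned to $v$, and in $L_u\cap L_v$ if $B$ is assigned to $e=[u,v]$.

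Fix also a connected, $\Gamma$-invariant, cocompact submanifold $Z\subset\HH$ of dimension $d$, whose interior meets the bounding hyperplane of every $B\in\mathscr B$.

\smallskip
\emph{Step 3: the walls.} For $e=[u,v]$, apply Lemma \ref{lem:wall} with $J=L_u\cap L_v$ and $C=\Gamma_e$. We get a tight group $E_e$ and a wall $\tilde Y_e\subset\cS_e$ separating $K_{e,u}$ from $K_{e,v}$. After a small perturbation, $\tilde Y_e$ is transverse to the hyperplanes assigned to $e$.

By Lemma \ref{lem:avoid}, we can replace $E_e$ by a finite-index subgroup containing $\Gamma_e$ so that, for all $\epsilon\in E_e$:
\begin{enumerate}
\item[(i)] if $\epsilon K_e$ meets $Z\cap\overline{\cS_e}$, then $\epsilon\in\Gamma_e$;
\item[(ii)] if $\epsilon K_e$ meets the bounding hyperplane of some $B$ assigned to $e$, then $\epsilon\in(R_B\cap E_e)\Gamma_e$.
\end{enumerate}
Put $Y_e=\tilde Y_e/E_e$.

\smallskip
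\emph{Step 4: the vertex manifolds.} Fix $v$. As $e=[u,v]$ runs over the edges at $v$, the sets $\overline{\cS_e}\cup K_{e,u}$ are disjoint and are permuted by $\Gamma_v$. They lie in $\cD_{\Gamma_v}$, because $\Gamma_v$ preserves $\cP_v$. So their quotients, one for each $\Gamma_v$-orbit of edges, embed disjointly in $\Mb_{\Gamma_v}$. On the other hand, $K_{e,v}/\Gamma_e$ embeds in $\Mb_{E_e}$. By Lemma \ref{lem:surgery}, the group
$$A_v=\langle\Gamma_v,\ E_e: e\ni v\rangle<L_v$$
is tight, and $\HH/A_v$ is the disjoint union of $(\cP_v\cap\HH)/\Gamma_v$ and the sets $\cO_{e,v}/E_e$, where $\cO_{e,v}=\HH\sm E_eK_{e,v}$. In particular, the hypersurfaces $Y_e$ embed disjointly in $\HH/A_v$. Let $\mathcal Y_v\subset\HH$ be the preimage of their union. Then
$$\mathcal Y_v\cap\cP_v=\emptyset,\qquad \mathcal Y_v\cap\cO_{e,v}=\tilde Y_e.$$

Let $Z_v$ be the part of $Z$ that lies in $\cP_v$ or in an adjacent $\overline{\cS_e}$. By (i), $Z_v$ meets $\mathcal Y_v$ only along the walls $\tilde Y_e$ with $e\ni v$. Let $T$ bound $B\in\mathscr B$. If $B$ is assigned to $v$, then $T$ misses $\mathcal Y_v$. If $B$ is assigned to an edge $e\ni v$, then $T\cap K_{e,v}\subset\cP_v$, so (ii) gives $T\subset\cO_{e,v}\cup E_e\cP_v$. Hence $T\cap\mathcal Y_v=T\cap\tilde Y_e$.

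By Lemma \ref{lem:avoid}, there is a finite-index subgroup $L_v'<L_v$ containing $A_v$ such that:
\begin{enumerate}
\item[(iii)] the compact set $(\mathcal Y_v\cup A_vZ_v)/A_v$ embeds in $X_v=\HH/L_v'$;
\item[(iv)] if $\ell\in L'_v$ and $\ell\mathcal Y_v$ meets a hyperplane $T$ as above, then $\ell\in(R_B\cap L_v')A_v$.
\end{enumerate}

\smallskip
\emph{Step 5: cutting and pasting.} Take the disjoint union of the manifolds $X_v$, one for each $\Gamma$-orbit of vertices. For each orbit of edges $e=[u,v]$, it contains two copies of $Y_e$, one in $X_u$ and one in $X_v$. All these hypersurfaces are disjoint. The two copies have neighbourhoods that are identified as $G$-manifolds, and each copy has a $u$-side and a $v$-side. Cut along both, and glue the $u$-side of each copy to the $v$-side of the other. The result is a complete $G$-manifold $X$ of finite volume.

Define a map $Z/\Gamma\to X$ as follows. A point of $\cP_v$ goes to its image in $X_v$. A point of $\cS_e$ goes to its image in $X_u$ or in $X_v$, according to the side of $\tilde Y_e$ on which it lies. By (iii), these images meet the cutting locus only along $\tilde Y_e$, where the two definitions match. So the map is continuous and preserves the $G$-structures. Keep only the component of $X$ containing its image, and choose the developing map that extends the inclusion $Z\subset\HH$. Then $X=\HH/L$ with $\Gamma<L<G$.

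The copies of $Y_e$ in $X$ have holonomy $E_e$, since $\tilde Y_e$ is connected. Each component of their complement comes from some $X_v$. So $L$ is hierarchical by Lemma \ref{lem:criterion}.

\smallskip
\emph{Step 6: the hyperplanes.} Let $T$ bound $B\in\mathscr B$, and take a base point in $T$ interior to $Z$. If $B$ is assigned to $v$, then by (iv) the image of $T$ in $X_v$ misses the cutting locus. Hence $R_B\cap L_v'<L$.

Suppose that $B$ is assigned to $e=[u,v]$. Consider the immersions
$$T/(R_B\cap L_u')\to X_u,\qquad T/(R_B\cap L'_v)\to X_v.$$
By (iv), in both of them the preimage of the cutting locus is $(T\cap\tilde Y_e)/(R_B\cap E_e)$. Cut the two manifolds along it and glue them crosswise. The result is a finite cover of $T/R_B$ that immerses in $X$. The holonomy of its component through the base point is a finite-index subgroup of $R_B$ contained in $L$.

In both cases $T$ is arithmetic in $L$. \qed

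\subsection{Finite extensions: proof of Proposition \ref{prop:finite}}\label{sec:finite}

The aim is to enlarge $\Gamma$ to the holonomy of a manifold $U$ with compact boundary, which has a finite cover that is trivial over $\partial U$ and embeds in a finite-volume manifold.

If $\Omega_\Gamma=\emptyset$, then $\Gamma$ is already a hierarchical lattice. Otherwise, fix a connected, $\Gamma$-invariant, cocompact graph $\mathcal G\subset\HH$. Refine the family given for $\Gamma'$ to a $\Gamma$-invariant family of open subsets of $\cD_\Gamma\sm\mathcal G$, each disjoint from its non-trivial translates. Take small half-spaces $B_1,\dots,B_m$ with bounding hyperplanes $T_i$. After adding some more, the interiors of their $\Gamma$-translates cover $\Omega_\Gamma$.

\smallskip
\emph{Step 1: adjoining the hyperplanes.} Choose a hierarchical lattice $L'$, with $\Gamma'<L'<G$, in which all the $\Gamma$-translates of the $T_i$ are arithmetic. It has finitely many $\Gamma$-conjugates. Let $J_0$ be their intersection, let $J=\Gamma J_0$, and let $\rho\colon J\to J/J_0$ be the map to the finite quotient. Lemma \ref{lem:join} gives a tight group $D$, with $\Gamma<D<J$, in which every $T_i$ is arithmetic.

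Let $S_i=\Stab_D(B_i)\cap J_0$. Apply Lemma \ref{lem:avoid}, with $C=\Gamma$, to the pair $(T_i,S_i)$ and itself, and to $(T_i,S_i)$ and $(\mathcal G,\Gamma)$. After replacing $D$ by a finite-index subgroup containing $\Gamma$, the $D$-translates of $T_i$ miss $\mathcal G$, and $\delta T_i$ meets $T_i$ only if $\delta\in S_i$.

Thus $D$ acts without inversions on the tree $\cT_i$ dual to $DT_i$, and $\rho$ kills the edge stabilisers. The graph $\mathcal G$ determines a vertex $w_i$ of $\cT_i$, which is fixed by $\Gamma$.

\smallskip
\emph{Step 2: killing $\rho$ at infinity.} Consider the chambers of the arrangement $\bigcup_iDT_i$. Its hyperplanes lie in the convex hull of $\Lambda_D$, so each component of $\Omega_D$ is adjacent to a single chamber. Call these chambers \emph{outer}. They form finitely many $D$-orbits, since $\partial\Mb_D$ is compact.

Each chamber $q$ determines a vertex $v_i(q)$ of $\cT_i$. As $\Omega_D\subset\Omega_\Gamma$, an outer chamber lies in $\gamma B_i$ for some $i$ and some $\gamma\in\Gamma$, and then $v_i(q)\neq w_i$. So, for $q$ outer, the sets
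$$\{\delta\in D: v_i(\delta q)=w_i\},\qquad i=1,\dots,m,$$
have empty intersection. Each of them is empty or a coset of $\Stab_D(w_i)$, which is geometrically finite by (F4). Lemma \ref{lem:cosets} gives a finite-index subgroup $N\lhd D$ such that every outer chamber $q$ has $v_i(q)\notin Nw_i$ for some $i$. Put $D'=N\Gamma$, so that $D'w_i=Nw_i$.

Write $D'$ as a graph of groups by means of $\cT_i$. Since $\rho$ kills the edge groups, there is a homomorphism $\rho_i\colon D'\to J/J_0$ which equals $\rho$ on the stabiliser of $w_i$, and is trivial on the other vertex groups and on the stable letters. Set
$$D_1=\{\delta\in D':\rho(\delta)=\rho_i(\delta)\text{ for all }i\},\qquad D_2=D_1\cap J_0.$$
Then $D_1$ has finite index in $D$ and contains $\Gamma$. If $\delta\in D_1$ preserves an outer chamber $q$, choose $i$ with $v_i(q)\notin D'w_i$. Then $\rho(\delta)=\rho_i(\delta)=1$. Hence
\begin{equation}\label{eq:outer}
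\Stab_{D_1}(q)<D_2\quad\text{for every outer chamber }q.
\end{equation}

\smallskip
\emph{Step 3: cutting and pasting.} For each $D_1$-orbit of outer chambers $q$, colour black a thin collar of the boundary at infinity of $q/\Stab_{D_1}(q)$. Colour the rest of $\HH/D_1$ white. By Lemma \ref{lem:tubes} below, we can change the colours in a compact subset of $q/\Stab_{D_1}(q)$ so that the frontier $Y_q$ between them has connected preimage in $q$. Then $Y_q$ is a closed hypersurface with holonomy $\Stab_{D_1}(q)$, which is geometrically finite by (F4).

Let $U$ be the closed white region. It has finite volume, and $\partial U=\bigcup Y_q$. Its preimage in $\HH$ is the complement of a locally finite family of disjoint regions with connected frontiers. So this preimage is connected, and $U$ has holonomy $D_1$.

Let $U_2\subset\HH/D_2$ be the preimage of $U$, and let $r=[D_1:D_2]$. By \eqref{eq:outer}, a neighbourhood of $\partial U_2$ consists of $r$ copies of a neighbourhood of $\partial U$. Since $D_2<L'$, Lemma \ref{lem:avoid} embeds $U_2$ in a finite cover $X'$ of $\HH/L'$. Remove the interior of $U_2$ from $X'$, and glue in $r$ copies of $U$ in its place.

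A component that contains a copy of $U$ is a complete finite-volume $G$-manifold $\HH/L$, with $\Gamma<D_1<L<G$. The $T_i$ are arithmetic in $D_1$, hence in $L$. Finally, $L$ is hierarchical by Lemma \ref{lem:criterion}, because $L'$ and $D_1$ are. \qed

\subsection{Proof of Lemma \ref{lem:join}}\label{sec:join}

This is a virtual amalgamation argument in the tradition of \cite{Gi,BC,BHW}. The point is to keep the whole of $C$.

Let $p$ be a parabolic point of $\Stab_{J_0}(T_i)$. Each of the lattices defining $J_0$ contains a lattice of rational translations at $p$, and these are commensurable. So we can apply Lemma \ref{lem:tighten} to $\Stab_{J_0}(T_i)$ with $\Theta_p<J_0$. We obtain a tight group $R_i<J_0$ containing $\Stab_{J_0}(T_i)$. By part (2) of that lemma, its limit set can be made to lie in any given neighbourhood of $\partial T_i$. We choose it so that $\Lambda_{R_i}$ lies in $\Omega_C\sm K$ and is disjoint from its non-trivial $C$-translates.

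We adjoin the hyperplanes one at a time, starting from $C$. Suppose that a group $A$ satisfies the conclusion for $T_1,\dots,T_{i-1}$. Put $R=R_i$, $I=A\cap R$ and $Z=\Lambda_R\sm\Lambda_I$. By (F1), $I$ is tight and $Z\subset\Omega_A$. If $Z$ is empty, then $\Mb_I\to\Mb_R$ is a proper covering, so $I$ has finite index in $R$ and $A$ already works for $T_i$.

Otherwise, apply Lemma \ref{lem:avoid} to $(Z,I)$ and itself, and to $(Z,I)$ and $(K,C)$. We get a finite-index subgroup $A'<A$ containing $C$ such that, with $I'=I\cap A'$, the compact set $Z/I'$ embeds in $\Mb_{A'}$ and misses $K/C$. The same is then true of a small compact neighbourhood $V/I'$ of it in $\Mb_{I'}$, bounded by a hypersurface.

The closure $V'$ of $\cD_{I'}\sm V$ in $\cD_{I'}$ misses $\Lambda_R$. By Lemma \ref{lem:avoid}, $V'/I'$ embeds in $\Mb_{R'}$ for some finite-index subgroup $R'<R$ containing $I'$. By Lemma \ref{lem:surgery}, the group $\langle A',R'\rangle$ is tight and $K/C$ embeds in its quotient manifold. The hyperplanes $T_1,\dots,T_i$ are arithmetic in it. \qed

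\subsection{Proof of Lemma \ref{lem:wall}}\label{sec:wall}

We first record how to make a hypersurface connected.

\begin{lemma}\label{lem:tubes}
Let $\tilde W\to W$ be a regular covering of connected manifolds of dimension at least $3$, with finitely generated deck group. Let $Y\subset W$ be a non-empty closed hypersurface that divides $W$ into a black and a white region. After changing the colours in a compact set, we can assume that the preimage of $Y$ in $\tilde W$ is connected.
\end{lemma}

\begin{proof}
Choose finitely many arcs with endpoints on $Y$ whose union with $Y$ has connected preimage. By general position they are disjoint, embedded and transverse to $Y$. Subdivide them where they cross $Y$, and slide the new endpoints slightly apart along $Y$. Then switch the colour inside a thin tube around each arc.
\end{proof}

The complement in $\HH$ of the $C$-translates of the $B_i$ is convex, and contains $K^\pm\cap\HH$. Choose in it an arc $\alpha$ from $K^-$ to $K^+$, transverse to $\tilde\Sigma$. It crosses $\tilde\Sigma$ an odd number of times. Let $\Sigma_0$ be the part of $\tilde\Sigma$ outside the interiors of the translates of the $B_i$. It is a $C$-cocompact subset of $\HH$.

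Apply Lemma \ref{lem:join} with $K=K^+\cup K^-\cup\Sigma_0\cup C\alpha$ to obtain a group $D$. By Lemma \ref{lem:avoid}, we may assume that no $D$-translate of any $T_i$ meets the connected set $(K^+\cup K^-\cup C\alpha)\cap\HH$. This set then lies in a chamber $q$ of the arrangement $\bigcup_iDT_i$. The group $P=\Stab_D(q)$ contains $C$, and is geometrically finite by (F4).

We have $\tilde\Sigma\cap q\subset\Sigma_0$, and $K/C$ embeds in $\Mb_D$. So the $P$-translates of $\tilde\Sigma\cap q$ are disjoint, and form a properly embedded hypersurface of the convex set $q$. Colour its complement in $q$ black and white, with the colour changing at each crossing. The translates other than $\tilde\Sigma\cap q$ miss $K$. Hence $K^+$ and $K^-$ are monochromatic and, by the choice of $\alpha$, have different colours.

The subgroup $P'<P$ that preserves the colours contains $C$ and has index at most two. As $P'$ is separable in $D$, there is a finite-index subgroup $E<D$ with $E\cap P=P'$. The colouring extends $E$-invariantly to the $E$-translates of $q$.

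Every point of $\Omega_E=\Omega_D$ has a neighbourhood in $\Hb$ that misses both the arrangement and $D\Sigma_0$. So each component of $\Omega_E$ adjacent to an $E$-translate of $q$ inherits a colour, in an $E$-invariant way. Therefore \emph{no component of $\partial\Mb_E$ meets both $K^+/C$ and $K^-/C$}.

The sets $K^\pm/C$ have compact frontier, so each sufficiently deep cusp of $\Mb_E$ lies in one of them or misses both. Hence there is a smooth function on $\Mb_E$ which equals $\pm1$ on $K^\pm/C$, and is constant, equal to $1$ or $-1$, on each boundary component and each deep cusp. A regular level set $Y$ between $-1$ and $1$ is a closed two-sided hypersurface of $\HH/E$ that separates $K^+/C$ from $K^-/C$.

Finally, $\tilde W=\HH\sm E(K^+\cup K^-)$ is connected, because the removed sets are disjoint, locally finite, and have connected frontiers. Lemma \ref{lem:tubes}, applied to $\tilde W\to\tilde W/E$, makes the preimage of $Y$ connected. \qed

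\section{Proofs of the main theorems}\label{sec:proofs}

By Theorem \ref{thm:einstein}, it is enough to prove both theorems with ``hierarchical'' in place of ``virtually compact special''. We do so, and from now on use Theorem \ref{thm:lattice} in this form. The proof shows that the lattice $L$ is GFERF, and hierarchical if $d\geq3$.

\subsection{Proof of Theorem \ref{thm:lattice} (completing to a lattice)}

Let $d\geq3$. At each parabolic point $p$, the group $\Gamma_p$ acts on the rational translations through a finite group, so it normalises a lattice $\Theta_p<G$ of them, and $\Gamma_p\Theta_p$ is discrete. By Lemma \ref{lem:tighten}, some $\Gamma^{(m)}<G$ has a tight hierarchy, and the convex core of $\Gamma$ embeds in that of $\Gamma^{(m)}$. By Proposition \ref{prop:main}, $\Gamma^{(m)}$ lies in a hierarchical lattice $L<G$. By Lemmas \ref{lem:gferf} and \ref{lem:avoid}, its convex core embeds in a finite cover of $\HH/L$.

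The case $d=2$ is elementary. If necessary, make $\Gamma$ non-elementary by taking its free product with suitable loxodromic elements of $G$. The boundary components of its convex core are then covered by axes of elements of $G$, and the reflections in these axes lie in $G$. So the double of the core is a finite-area $G$-surface. We conclude by Lemma \ref{lem:avoid}. \qed

\subsection{Proof of Theorem \ref{thm:main} (embedding glueings)}

Write $M=H/\Gamma$, where $H$ is a hyperplane of $\HH^{n+1}$ and $\Gamma$ acts on $\HH^{n+1}$ preserving the sides of $H$. The groups $A_j=\pi_1(P_j)$ are geometrically finite by (F4). They are hierarchical by Theorem \ref{thm:einstein} or Lemma \ref{lem:arithmetic}; for $n=2$ the former always applies.

If $M=P_1$, then $M$ is the convex core of $\HH^{n+1}/\Gamma$, and Theorem \ref{thm:lattice} with $g=f_1\oplus\langle1\rangle$ gives a two-sided embedding. We turn to the case where some glueing takes place. The plan of extending the pieces vertically is that of \cite{KRiS}.

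Each lift $\tilde P\subset H$ of a piece $P_j$ determines a copy $G_{\tilde P}$ of $\Or^+(f_j\oplus\langle1\rangle,k)$ in $\mathrm{Isom}(\HH^{n+1})$. Each lift of a glueing hypersurface $S\subset M$ extends to a \emph{vertical} hyperplane $V$, orthogonal to $H$. Since the glueing maps are rational, the two pieces adjacent to $V$ induce the same $k$-structure on it. So their groups contain the same subgroup $G_V$ of elements preserving $V$ and its sides. It has the form $\Or^+(g_V,k)$, with $g_V$ admissible of signature $(n,1)$.

\smallskip
\emph{Step 1: the cusps.} Choose an invariant family of disjoint horoballs in $H$, each meeting only the vertical hyperplanes through its centre. Let $p$ be a centre, and let $\tilde P$ meet the horoball. Then $p$ is rational for $G_{\tilde P}$, since it is either a parabolic point of the stabiliser of $\tilde P$ or the point of tangency of two of its bounding hyperplanes.

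Put $p=\infty$ and $H=\{y=0\}$. Then $G_{\tilde P}$ contains a translation $t_p\colon y\mapsto y+\tau$ with $\tau>0$. It commutes with $\Gamma_p$ and preserves every vertical hyperplane through $p$. Hence it lies in $G_{\tilde P'}$ for every $\tilde P'$ that meets the horoball. Choose the $t_p$ equivariantly, with $\tau$ so large that the half-spaces $\{\pm y\geq\tau/2\}$ project orthogonally into the horoball.

Remove the interiors of these half-spaces from $\Mb_\Gamma$, and pair their faces by the $t_p$. By Lemma \ref{lem:recognise} and van Kampen's theorem, the result is $\Mb_{\Gamma^+}$, where $\Gamma^+$ is tight and is the amalgam of $\Gamma$ with the groups $\Gamma_p\times\langle t_p\rangle$. This manifold still contains $M$. (If $M$ is closed, $\Gamma^+=\Gamma$.)

The vertical hypersurface over $S$ undergoes the same operation. It becomes an embedded totally geodesic hypersurface $S^+$ with $S^+\cap M=S$. By Lemma \ref{lem:recognise} in dimension $n$, we have $S^+=(\overline V\sm\Lambda_{C_V})/C_V$ for a group $C_V<G_V$ which is tight as a group acting on $V$.

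The hypersurfaces $S^+$ are disjoint, and cut $\Mb_{\Gamma^+}$ into parts $P_j^+\supset P_j$. The holonomy $A_j^+$ of $P_j^+$ is generated by $A_j$ and the $t_p$ whose horoballs meet $\tilde P_j$. So $A_j^+<G_{\tilde P_j}$, and $A_j^+$ is geometrically finite by (F4).

It is also hierarchical. Indeed, killing the $t_p$ gives a retraction $\Gamma^+\to\Gamma$ that maps $A_j^+$ onto $A_j$. Every conjugate of $\Gamma$ in $\Gamma^+$ has the form $w\Gamma w^{-1}$ with $w$ in the kernel, and then $A_j^+\cap w\Gamma w^{-1}<wA_jw^{-1}$. So the splitting of $\Gamma^+$ induces a splitting of $A_j^+$ with hierarchical vertex stabilisers. It follows that $C_V$ is hierarchical too.

\smallskip
\emph{Step 2: closing up the vertical hypersurfaces.} Choose a closed collar $U_S$ of the compact boundary of $S^+$. Let $N_S\subset\Mb_{C_V}$ be its preimage under the orthogonal projection to $S^+$, where now $C_V$ acts on $\HH^{n+1}$. If the collars are thin enough, the compact sets $N_S$ embed disjointly in $\Mb_{\Gamma^+}$, miss $M$, and meet the vertical hypersurfaces only in $U_S$.

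Apply Theorem \ref{thm:lattice} in dimension $n$, and then Lemma \ref{lem:avoid}. We obtain a torsion-free lattice $\Delta_V$ of $V$, with $C_V<\Delta_V<G_V$, such that the closure of $S^+\sm U_S$ embeds in $Y_S=V/\Delta_V$. Then the closure of $\Mb_{C_V}\sm N_S$ embeds in $\Mb_{\Delta_V}$. We make this choice once for each $S$, and use it on both sides of $S$.

The part $P_j^+$, together with the sets $N_S$ along its boundary, embeds in $\Mb_{A_j^+}$. Use Lemma \ref{lem:surgery} to amalgamate $A_j^+$ with $\Delta_V$ over $C_V$, once for each boundary component of $P_j$. We obtain a hierarchical group $A_j'<G_{\tilde P_j}$. The manifold $\HH^{n+1}/A_j'$ contains $P_j$, and disjoint two-sided copies of the $Y_S$ that meet $P_j$ orthogonally and exactly along its boundary components. All of this lies in the convex core, since $\tilde P_j$ is the convex hull of its boundary. By Theorem \ref{thm:lattice}, the whole configuration embeds in a finite-volume manifold $X_j$.

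\smallskip
\emph{Step 3: glueing.} For each $S$, the disjoint union of the $X_j$ contains two copies of $Y_S$. Cut along both. Glue together the two sides that touch the pieces, and glue together the two remaining sides, using the identity of $Y_S$. The pieces $P_j$ fit together into an embedded, two-sided, totally geodesic copy of $M$ in a complete manifold $X$ of finite volume.

In either case, if $M$ is orientable then it lifts to the orientation cover of $X$, because it is two-sided. \qed

\subsection{Proof of Corollary \ref{cor:main}}

(1) Fundamental groups of finite-volume hyperbolic $3$-manifolds are virtually compact special \cite{A2,W}, so the condition is sufficient by Theorem \ref{thm:main}. Conversely, a quasi-arithmetic lattice in even dimension lies in $\Or^+(g,k)$ for some admissible $g$ (see \cite[Section 2]{BBKS}). The vectors fixed by the group $\Gamma$ of a two-sided, finite-volume, totally geodesic hypersurface form a line, which is therefore defined over $k$. So $\Gamma<\Or^+(f,k)$, where $f$ is the restriction of $g$ to the orthogonal complement of that line.

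(2) A non-cocompact lattice in $\mathrm{PSL}_2(\mathbb C)$ with trace field $F$ is conjugate into $\mathrm{PSL}_2(F)$ \cite[Section 3.3]{MR}. If $F$ is imaginary quadratic, this group acts on the $2\times2$ Hermitian matrices over $F$ and preserves $-\det$, a form of signature $(3,1)$ over $\QQ$. So (1) applies.

(3) A quasi-arithmetic reflection group lies in $\Or^+(f,k)$ for an admissible $f$ \cite{V}, and word-hyperbolic Coxeter groups are virtually compact special \cite{HW2}. \qed

\section{Manifolds that are not glued from arithmetic pieces}\label{sec:rmk}

We show that Theorem \ref{thm:main} reaches manifolds which are not covered by \cite{KRiS}, whatever glueing maps are allowed there.

\begin{prop}\label{prop:new}
Let $n\geq3$ and $k\neq\QQ$, and let $f$ be admissible of signature $(n,1)$. There is a closed manifold $M=\HH^n/L$, with $L<\Or^+(f,k)$ virtually compact special, which cannot be cut along disjoint totally geodesic hypersurfaces into pieces of arithmetic manifolds.
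\end{prop}

\begin{proof}
Write $f=f_3\oplus f'$ with $f_3$ of signature $(3,1)$, and identify the boundary of the corresponding $\HH^3$ with $\mathbb C\cup\{\infty\}$, with coordinate $w$. Let $m$ be a large even integer. Put $z=1+w/m$, and let $\gamma_m$ be the map $z\mapsto\lambda z$, where
$$\lambda=\exp\bigl(m^{-2}+2\pi i/m+O(m^{-4})\bigr).$$
For $m$ large, the disc $|w|\leq1/3$ is disjoint from its translates by non-trivial powers of $\gamma_m$.

Suppose that, for each $m$, a circle $c_m$ separates the fixed points of $\gamma_m$ and crosses none of its translates. We claim that every line $\mathrm{Re}\,w=\mathrm{const}$ is a limit of translates of the $c_m$. In the coordinate $z$, let $c_m$ have centre $x$ and radius $r$. Put $\mu=\lambda^{m/2}=-1+O(1/m)$. The circle $\mu c_m$ encloses $c_m$, so $|\mu-1||x|\leq(|\mu|-1)r$, and $|x|/r=O(1/m)$. Thus $\log|z|$, as a function of $\arg z$ along $c_m$, has derivative $O(1/m)$. It follows that the circles $\lambda^jc_m$ cross the positive real axis at angles $\pi/2+O(1/m)$, and at points whose consecutive ratios are $1+O(m^{-2})$. Passing to the coordinate $w$ proves the claim.

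Let $\sigma(w)=1/(16w)$. Choose $\alpha_m,\beta_m\in\Or^+(f_3,k)$ such that $\alpha_m$ and $\sigma\beta_m\sigma$ are conjugate to maps of the above form by M\"obius maps tending to the identity. We can also require that their traces are not algebraic integers. Indeed, $\Or^+(f_3,k)$ is dense, while its integral traces have bounded Galois conjugates and so form a discrete set.

By Lemma \ref{lem:surgery}, applied along the circle $|w|=1/4$, the group $\langle\alpha_m,\beta_m\rangle$ is free and convex cocompact for $m$ large. Theorem \ref{thm:lattice} places it in a hierarchical lattice $L_m<\Or^+(f,k)$. This lattice is cocompact, hence virtually compact special by Wise's theorem.

Suppose that $\HH^n/L_m$ decomposes into arithmetic pieces for infinitely many $m$. The eigenvalues of an element of an arithmetic lattice are algebraic integers. So neither $\alpha_m^2$ nor $\beta_m^2$ preserves a lift of a piece, and each of the two axes crosses transversally a lift of a cutting hypersurface. These lifts are disjoint, so their traces on $\partial\HH^3$ are circles that do not cross. By the claim, the limits of these circles include all vertical lines and all their images under $\sigma$. But the image of $\{\mathrm{Re}\,w=1\}$ is a round circle, which crosses some vertical line transversally. This is a contradiction.
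\end{proof}

\begin{rem}\label{rem:rational}
Some condition on the glueing maps is needed both in Theorem \ref{thm:main} and in \cite[Theorem 1.1]{KRiS}. Twisting an arithmetic surface along a simple closed geodesic gives uncountably many surfaces, and by Mostow--Prasad rigidity only countably many of them embed geodesically.

In every dimension, the construction of \cite{KRiS} extends a glueing map $\phi$ to an isometry between arithmetic vertical hypersurfaces, whose forms are obtained by adding the same summand $\langle q\rangle$. Such an isometry lifts to $\phi\oplus(\pm1)$. It conjugates one lattice of $k$-points to another, so it is a real multiple of a $k$-linear map. The last coordinate shows that the multiple lies in $k$. So that construction applies only to rational glueing maps.
\end{rem}

We do not know whether Theorem \ref{thm:main} holds for non-rational glueings when $n\geq3$, or for all the odd-dimensional arithmetic manifolds of simplest type whose groups do not lie in $\Or^+(f,k)$. A part of these cases does follow: if a double cover $M'$ of $M$ satisfies the hypotheses of Theorem \ref{thm:main}, then $M$ embeds geodesically as a one-sided hypersurface. To see this, cut the ambient manifold along $M'$ and take the quotient of each of the two boundary components by the deck involution.

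Nor do we know whether the hierarchy can be dispensed with in Theorem \ref{thm:lattice}. If it can, then $\HH^n/\Gamma$ embeds geodesically for every torsion-free lattice $\Gamma<\Or^+(f,k)$.

\end{document}
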